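\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\kk{\Bbbk}
\def\ii{\mathbf{i}}
\def\ba{\mathbf{a}}
\def\DD{\mathcal{D}}
\def\MM{\mathcal{M}}
\def\PP{\mathcal{P}}
\def\pH{{}^p\!H}
\def\pD{{}^p\!D}
\def\pr{\mathrm{pr}}
\def\wt{\operatorname{wt}}
\def\tr{\operatorname{tr}}
\newcommand{\pos}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title{Complex double Bruhat cells and loop spaces of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

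Let $N_n^0$ be the variety of unipotent upper-triangular $n\times n$ matrices whose $n-1$ upper right corner minors are all non-zero. Its real part has $3\cdot 2^{n-1}$ connected components when $n\ge 6$ \cite{SSV1,SSV2}. The complex variety is connected, and we show that its homotopy groups follow the pattern of Bott periodicity. For $n\ge3$ we have $\pi_1(N_n^0(\CC))=\ZZ^{n-1}$, and
\begin{equation}
\label{eq:bott}
\pi_j(N_n^0(\CC))=\begin{cases}\ZZ & \text{if $j$ is even,}\\ 0&\text{if $j$ is odd}\end{cases}
\qquad (2\le j\le n-2).
\end{equation}
The reason is that $N_n^0(\CC)$ has an $(n-1)$-connected map to the space of based loops on the variety of complete flags in $\CC^n$.

The variety $N_n^0$ is an example of a reduced double Bruhat cell $L^{u,v}$. In the simply-laced case, B.~Shapiro, M.~Shapiro, Vainshtein and Zelevinsky \cite{SSVZ} attached to a reduced word $\ii$ for $(u,v)$ a skew-symmetric form $\Omega_\ii$ on $\ZZ^m$ and a group $\Gamma_\ii$ generated by transvections. They conjectured that the orbits of $\Gamma_\ii$ modulo $2$ enumerate the components of $L^{u,v}(\RR)$, and this was proved in \cite{Z}. They also asked for a ``complexification'' of this statement, describing the topology of $L^{u,v}(\CC)$.

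We give an answer which is valid for every simple group $G$. Let $X$ be the complex flag variety of $G$. There is a natural map
$$\Phi: L^{u,v}(\CC)\to \Omega X ,$$
and we prove that it is $\kappa(u,v)$-connected, for a number $\kappa(u,v)$ read off from reduced words. This determines the homotopy groups, the integral cohomology ring and the Postnikov invariants of the cell in degrees below $\kappa(u,v)$. For the longest element $w_0$ we obtain
$$\kappa(e,w_0)\ge h^\vee-1,\qquad \kappa(w_0,w_0)\ge 2h^\vee-2,$$
where $h^\vee$ is the dual Coxeter number. In all simply-laced types the second bound is within $4$ of the true connectivity, and the first is within $3$ of it for $SL_n$ with $n$ even. The data of \cite{SSVZ} are the bottom layer of this picture: the $\Gamma_\ii$-invariant forms of degrees $1$ and $2$, including $\Omega_\ii$, make up $H^1$ and $H^2$ of $\Omega X$.

To prove the theorem, we realize $L^{u,v}$ as the general fibre of a map from a contractible variety to $X$, and compare this fibre with the homotopy fibre. The map is not proper and is far from being a fibration. We measure its failure by perverse sheaves, and show that the intertwining functors push everything except the constant sheaf into higher degrees at a definite rate. The argument works over any field and with twisted coefficients, which allows us to pass from cohomology to homotopy.

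The closest earlier results concern rational cohomology. Lam and Speyer \cite{LS} described the top weight part of the cohomology of locally acyclic cluster varieties. Galashin and Lam \cite{GL} related the cohomology of Richardson varieties to Khovanov--Rozansky homology. In type $A$, the latter is known to stabilize for long braids \cite{H,AW} and has been computed for torus links \cite{HM}, so we do not claim the limiting Betti numbers in type $A$ as new. The new points are the statement about spaces, with its integral and homotopical consequences, and the range of validity in all types. The idea of comparing with a loop space comes from the theory of locally convex real curves \cite{SS}. The number $h^\vee-1$ is the coampleness of $X$, which governs the Barth--Lefschetz theorems of Sommese \cite{So} and was computed by Goldstein \cite{Go}. Our Lemma~\ref{lem:long} is a sheaf-theoretic relative of those theorems.

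We do not determine the homotopy type of $L^{u,v}(\CC)$ beyond the stated range, and we do not claim that $\kappa(u,v)$ is close to optimal for every pair $(u,v)$.

Section~\ref{sec:defs} contains the definitions. The results are stated in Section~\ref{sec:results} and proved in Sections~\ref{sec:proof-sheaves}--\ref{sec:proof-rest}. In Section~\ref{sec:real} we compare them with the real case.

\section{Definitions}
\label{sec:defs}

\subsection{Flags and double Bruhat cells}
All varieties are complex unless stated otherwise. Let $G$ be a simply connected simple group of rank $r$, with Dynkin diagram $\Pi$, Weyl group $W$, exponents $m_1,\dots,m_r$, Coxeter number $h$ and dual Coxeter number $h^\vee$. Fix opposite Borel subgroups $B=HN$ and $B_-$. For $i\in\Pi$ let $\varphi_i:SL_2\to G$ be the corresponding embedding. Let $\overline w\in G$ be the standard representative of $w\in W$; thus $\overline{s_i}\in\varphi_i(SL_2)$, and $\overline{ww'}=\overline w\,\overline{w'}$ whenever lengths add. We put $\nu=\ell(w_0)$ and $w^*=w_0ww_0$, and define $i^*$ by $s_{i^*}=s_i^*$.

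The \emph{reduced double Bruhat cell} is $L^{u,v}=N\overline uN\cap B_-vB_-$. It is isomorphic to $(BuB\cap B_-vB_-)/H$, and also to an open subset of an affine space of dimension $\ell(u)+\ell(v)$; see \cite{FZ,SSVZ}. For $G=SL_n$ we have $L^{e,w_0}=N_n^0$.

Let $X=G/B$ and $Y=G/N$, and put $d=\dim Y$. The variety $Y$ is homotopy equivalent to $G$, so it is $2$-connected. We write $gB\pos{w}g'B$ if $g^{-1}g'\in BwB$, and $gN\pos{w}g'N$ if $g^{-1}g'\in N\overline wN$. Two flags in position $w_0$ are \emph{opposite}. If $x\pos{w}x'$ in $X$, then a lift to $Y$ of either flag determines a unique lift of the other such that $y\pos{w}y'$. The variety
$$O_w=\{(y,y')\in Y\times Y: y\pos{w}y'\}$$
is a $G$-orbit, and its two projections $p_1,p_2:O_w\to Y$ are bundles with fibre $\CC^{\ell(w)}$. If $\ell(ww')=\ell(w)+\ell(w')$ then $O_{ww'}=O_w\times_YO_{w'}$. The same statements hold in $X$.

\subsection{Chains of flags and the map $\Phi$}
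Put $x_+=B$ and $x_-=w_0B$. For a word $\ba=(a_1,\dots,a_m)$ in the alphabet $\Pi$, not necessarily reduced, let $Z(\ba)$ be the variety of all chains
$$x_+\pos{w_0}x_0\pos{s_{a_1}}x_1\pos{s_{a_2}}\cdots\pos{s_{a_m}}x_m$$
in $X$. Let $\pi:Z(\ba)\to X$ send a chain to $x_m$, and put
$$L(\ba)=\pi^{-1}(x_-).$$
The variety $Z(\ba)$ is a tower of bundles of affine spaces, so it is contractible. Hence the homotopy fibre of $\pi$ is the based loop space $\Omega X$. We denote by
$$\Phi:L(\ba)\to\Omega X$$
the inclusion of the fibre into the homotopy fibre. A map of connected spaces is \emph{$\kappa$-connected} if it is bijective on $\pi_j$ for $j<\kappa$ and surjective on $\pi_\kappa$.

\begin{definition}
The \emph{weight} $\wt(\ba)$ of a word $\ba$ is the largest of those of the following numbers that apply:
\begin{enumerate}
\item[(i)] $0$;
\item[(ii)] $1$, if every letter of $\Pi$ occurs in $\ba$;
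\item[(iii)] $\ell-\nu+h^\vee-1$, if $\ba$ is a reduced word of length $\ell$.
\end{enumerate}
Let $\kappa(\ba)$ be the largest sum of weights that can be obtained by cutting $\ba$ into consecutive segments. For $u,v\in W$, let $\kappa(u,v)$ be the maximum of $\kappa(\ba)$ over all concatenations $\ba$ of a reduced word for $u$ and a reduced word for $v^{-1}$.
\end{definition}

\section{Main results}
\label{sec:results}

\subsection{The approximation theorem}
\label{sec:approx}

\begin{proposition}
\label{pr:chains}
{\rm (a)} Each $L(\ba)$ is smooth and irreducible, and has abelian fundamental group.

{\rm (b)} If $\ba$ is a reduced word for $u^*$ followed by a reduced word for $(v^{-1})^*$, then $L(\ba)\cong L^{u,v}$.
\end{proposition}

The following is our main result.

\begin{theorem}
\label{th:main}
For every word $\ba$, the map $\Phi:L(\ba)\to\Omega X$ is $\kappa(\ba)$-connected. In particular, there is a $\kappa(u,v)$-connected map $L^{u,v}\to\Omega X$. This map is $(h^\vee-1)$-connected for $L^{e,w_0}$, and $(2h^\vee-2)$-connected for $L^{w_0,w_0}$.
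\end{theorem}

We have $\Omega X\simeq(S^1)^r\times\Omega G$. By Bott \cite{B1}, the homology of $\Omega G$ is free abelian, with Poincar\'e series $\prod_i(1-t^{2m_i})^{-1}$. This gives the following.

\begin{corollary}
\label{cor:groups}
Let $\kappa=\kappa(u,v)\ge2$. Then $\pi_1(L^{u,v})=\ZZ^r$, and
$$\pi_j(L^{u,v})\cong\pi_{j+1}(G)\qquad(2\le j<\kappa).$$
For $j<\kappa$ the group $H_j(L^{u,v};\ZZ)$ is free, and its rank is the coefficient of $t^j$ in
$$\prod_{i=1}^r\frac{1+t}{1-t^{2m_i}}.$$
\end{corollary}

\begin{example}
The values of $h^\vee-1$ are as follows.
$$\begin{array}{ccccccccc}
A_{n-1}&B_n&C_n&D_n&E_6&E_7&E_8&F_4&G_2\\ \hline
n-1&2n-2&n&2n-3&11&17&29&8&3
\end{array}$$
Together with Bott periodicity \cite{B2}, Corollary~\ref{cor:groups} gives (\ref{eq:bott}). In type $D_n$, the groups $\pi_j(L^{e,w_0})$ for $j=2,3,\dots,2n-4$ run through the sequence
$$\ZZ,\ 0,\ 0,\ 0,\ \ZZ,\ \ZZ/2,\ \ZZ/2,\ 0$$
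with period $8$. In type $E_8$, the $120$-dimensional cell $L^{e,w_0}$ has $\pi_2=\ZZ$ and $\pi_j=0$ for $3\le j\le13$.
\end{example}

\subsection{Intertwining functors}
\label{sec:sheaves}
Let $\kk$ be an arbitrary field, and let $\DD$ be the bounded derived category of algebraically constructible sheaves of $\kk$-vector spaces on $Y$. We use the middle perverse $t$-structure \cite{BBD}, and all functors are derived. Since $Y$ is simply connected, every local system on $Y$ is trivial. We call a perverse sheaf \emph{constant} if it is a sum of copies of $\kk_Y[d]$. Constant perverse sheaves are closed under subquotients and extensions. Put
$$\DD^c=\{F\in\DD:\ \pH^j(F)\text{ is constant for all }j<c\}.$$
For $w\in W$ let $R_w=p_{2*}\,p_1^*:\DD\to\DD$ be the intertwining functor defined by $O_w$. For a word $\ba$, put $R_\ba=R_{s_{a_m}}\circ\cdots\circ R_{s_{a_1}}$. By smooth base change, $R_\ba=R_w$ if $\ba$ is a reduced word for $w$.

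Theorem~\ref{th:main} will be deduced from the following estimate.

\begin{theorem}
\label{th:sheaves}
For every word $\ba$ and every integer $c$, we have $R_\ba(\DD^c)\subset\DD^{c+\kappa(\ba)}$.
\end{theorem}

\subsection{Upper bounds for the connectivity}
\label{sec:sharp}
The ranges in Theorem~\ref{th:main} cannot be much improved for the two principal examples.

\begin{theorem}
\label{th:sharp}
{\rm (a)} If $G$ is simply-laced, so that $h^\vee=h$, then $\Phi:L^{w_0,w_0}\to\Omega X$ is not $(2h+3)$-connected.

{\rm (b)} If $n$ is even, then $\Phi:N_n^0\to\Omega X$ is not $(n+3)$-connected.
\end{theorem}

\subsection{The groups $\Gamma_\ii$}
\label{sec:gamma}
In this subsection $G$ is simply-laced, and $\ii$ is a reduced word of length $m$ for $(u,v)\in W\times W$. In \cite{SSVZ} the word $\ii$ is assigned a directed graph $\Sigma(\ii)$ on $[1,m]$ and a set $B(\ii)$ of \emph{bounded} vertices. At most $r$ vertices are unbounded, and every bounded vertex has a neighbor. Let $e_k$ be the standard basis of $\ZZ^m$, and $\xi_k$ the dual basis. Then
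$$\Omega_\ii=\sum_{(k\to l)\in\Sigma(\ii)}\xi_k\wedge\xi_l ,$$
and $\Gamma_\ii$ is generated by the transvections $\tau_k(z)=z-\Omega_\ii(z,e_k)e_k$ for $k\in B(\ii)$. This group acts on the torus $T=\ZZ^m\otimes\CC^*$, and on $H^p(T;\QQ)=\Lambda^p(\QQ^m)^*$.

Zelevinsky \cite{Z} constructed regular functions $M_1,\dots,M_m$ on $L^{u,v}$ which identify the locus where none of them vanishes with $T$. He also showed that for $k\in B(\ii)$ the same holds after $M_k$ is replaced by the regular function $M_k'$ given by
\begin{equation}
\label{eq:exchange}
M_kM_k'=\prod_{l\to k}M_l+\prod_{k\to l}M_l .
\end{equation}
Let $\psi:T\to L^{u,v}$ be the open embedding given by $M_1,\dots,M_m$.

\begin{theorem}
\label{th:gamma}
{\rm (a)} For every $\gamma\in\Gamma_\ii$, the map $\psi\circ\gamma$ is homotopic to $\psi$.

{\rm (b)} Suppose that $\kappa(u,v)\ge2$, and that the subgraph of $\Sigma(\ii)$ induced on $B(\ii)$ is connected. Then for $p=1,2$ the map $\Phi\circ\psi$ identifies $H^p(\Omega X;\QQ)$ with the space of $\Gamma_\ii$-invariants in $\Lambda^p(\QQ^m)^*$. In particular, $\Omega_\ii$ is pulled back from $\Omega X$.
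\end{theorem}

\section{Proofs of results in Section~\ref{sec:sheaves}}
\label{sec:proof-sheaves}

\subsection{Reduction to simple perverse sheaves}
The class $\DD^c$ is closed under extensions, and $\DD^c[-1]=\DD^{c+1}$. Each of its objects is an iterated extension of shifts of $\kk_Y$ and of objects $P[-j]$, where $P$ is simple perverse and $j\ge c$. Moreover $R_w\kk_Y=\kk_Y$, since the fibres of $p_2$ are contractible. Applying the functors one segment at a time, we see that Theorem~\ref{th:sheaves} follows from the statement
\begin{equation}
\label{eq:simple}
R_\ba P\in\DD^{\wt(\ba)}\quad\text{for every word $\ba$ and every simple perverse sheaf $P$.}
\end{equation}

Let $\ell=\ell(w)$. The maps $p_1,p_2:O_w\to Y$ are smooth and surjective, with connected fibres of dimension $\ell$. Hence $p_1^*[\ell]$ and $p_2^*[\ell]$ are $t$-exact and send simple perverse sheaves to simple ones \cite[4.2.4--4.2.6]{BBD}. The right adjoint $p_{2*}[-\ell]$ of $p_2^*[\ell]$ is left $t$-exact, and therefore so is $R_w$. This proves (\ref{eq:simple}) when the weight is given by (i). The cases (ii) and (iii) are Lemmas~\ref{lem:full} and~\ref{lem:long} below.

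\subsection{Words containing all letters}

\begin{lemma}
\label{lem:full}
If every letter of $\Pi$ occurs in $\ba$, then $R_\ba P\in\DD^1$ for every simple perverse sheaf $P$.
\end{lemma}

\begin{proof}
For $F\in\DD$ let $\hat F$ be its pull-back to $G$. Let $G_P$ be the subgroup of those $g\in G$ for which the right translate of $\hat P$ by $g$ is isomorphic to $\hat P$. It contains $N$.

Suppose that $\pH^0(R_{s_i}P)\ne0$, and let $Q$ be a simple subobject of this perverse sheaf. By adjunction there is a non-zero map $p_2^*Q[1]\to p_1^*P[1]$. Both sides are simple, so it is an isomorphism. It follows that
$$R_{s_i}P\cong p_{2*}p_2^*Q=Q .$$
Pull the isomorphism back along the map $G\to O_{s_i}$, $g\mapsto(gN,g\overline{s_i}N)$. We find that $\hat P$ is the right translate of $\hat Q$ by $\overline{s_i}$. Hence $G_P$ contains $\overline{s_i}N\overline{s_i}^{-1}$ as well as $N$, and so it contains $\varphi_i(SL_2)$. In particular $\overline{s_i}\in G_P$, which gives $\hat Q\cong\hat P$.

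If $\pH^0(R_\ba P)=0$ then $R_\ba P\in\pD^{\ge1}\subset\DD^1$. Otherwise, by left exactness, $\pH^0$ is non-zero after each letter of $\ba$, and the preceding paragraph applies to each letter in turn. Thus $G_P$ contains every $\varphi_i(SL_2)$, and so $G_P=G$. The cohomology sheaves of $\hat P$ are locally constant on some non-empty open set, hence everywhere. Therefore $P=\kk_Y[d]$ and $R_\ba P=P\in\DD^1$.
\end{proof}

\subsection{Long reduced words}
For $x\in X$ let $\mathfrak b_x\supset\mathfrak n_x$ be the corresponding Borel subalgebra of $\mathfrak g=\operatorname{Lie}G$ and its nilradical. For $\xi\in\mathfrak g^*$ put
$$S_\xi=\{x\in X:\ \xi(\mathfrak n_x)=0\}.$$
The following bound is known (compare \cite{Go}); we include a short proof.

\begin{lemma}
\label{lem:springer}
If $\xi\ne0$ then $\dim S_\xi\le\nu-h^\vee+1$.
\end{lemma}

\begin{proof}
Identify $\mathfrak g^*$ with $\mathfrak g$, so that $S_\xi=\{x:\xi\in\mathfrak b_x\}$. The function $\dim S_\xi$ on $\mathbb P(\mathfrak g)$ is $G$-invariant and upper semicontinuous. So it attains its maximum on the unique closed orbit, and we may take $\xi$ to be a root vector for the highest root $\theta$. Then $S_\xi$ is the union of the cells $BwB/B$ with $w^{-1}\theta>0$. For such $w$, the element $w_0w^{-1}$, of length $\nu-\ell(w)$, sends $\theta$ to a negative root.

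The coroot $\theta^\vee$ has height $h^\vee-1$. If $\alpha$ is a long positive root other than $\alpha_i$, then $s_i\alpha$ is positive, and the heights of $\alpha^\vee$ and $s_i\alpha^\vee$ differ by at most $1$. So it takes at least $h^\vee-2$ simple reflections to carry $\theta$ to a simple root, and one more to make it negative. Hence $\nu-\ell(w)\ge h^\vee-1$.
\end{proof}

For a holomorphic function $f$ let $\phi_f$ be the vanishing cycle functor, shifted so as to be $t$-exact. It commutes with proper direct images, and it kills local systems where $df\ne0$. We use one more standard fact \cite[Chapters VIII--X]{KS}. If a perverse sheaf $Q$ on $Y$ is not constant, then there exist a point $y$ and a holomorphic germ $f$ at $y$, with $f(y)=0$ and $df(y)\ne0$, such that $\phi_fQ$ is non-zero and supported at $y$. Indeed, the micro-support of $Q$ has a component other than the zero section, and one takes the graph of $df$ to meet this component transversally at a general point.

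\begin{lemma}
\label{lem:long}
For every $w\in W$ and every perverse sheaf $P$ on $Y$, we have $R_wP\in\DD^{\ell(w)-\nu+h^\vee-1}$.
\end{lemma}

\begin{proof}
Put $\ell=\ell(w)$. Replacing the first member of a pair by its image in $X$ gives a locally closed embedding $\iota:O_w\to X\times Y$. Let
$$\PP=\iota_*\,p_1^*P[\ell]\in\pD^{\ge0}(X\times Y).$$
Then $R_wP=\pr_*\PP[-\ell]$, where $\pr:X\times Y\to Y$ is the projection. This projection is proper.

Let $f$ be a holomorphic germ at $y\in Y$ with $f(y)=0$ and $df(y)\ne0$. The action of $G$ gives a surjection $\mathfrak g\to T_yY$, so $df(y)$ defines a non-zero element $\xi\in\mathfrak g^*$. We claim that
\begin{equation}
\label{eq:support}
\phi_{f\circ\pr}\PP=0\quad\text{near $(x,y)$, for every }x\notin S_\xi .
\end{equation}
To see this, choose $\eta(x')\in\mathfrak n_{x'}$, depending holomorphically on $x'$ near $x$, such that $\xi(\eta(x))\ne0$. Consider the holomorphic flow
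$$(x',y')\mapsto\bigl(x',\exp(t\eta(x'))\,y'\bigr).$$
The group $\exp\mathfrak n_{x'}$ fixes every lift of $x'$ to $Y$. Hence the flow preserves $O_w$, and $p_1$ is constant along its trajectories. So, near $(x,y)$, the complex $\PP$ is pulled back from the space of trajectories. On the other hand, $f\circ\pr$ has non-zero derivative along the trajectories, so it can be taken as the coordinate along them. This proves (\ref{eq:support}).

Let $i:\{y\}\to Y$ and $i':X\times\{y\}\to X\times Y$ be the inclusions. By base change,
$$i^!\phi_f(R_wP)=R\Gamma\bigl(X,\;i'^!\phi_{f\circ\pr}\PP\bigr)[-\ell].$$
The complex $i'^!\phi_{f\circ\pr}\PP$ lies in $\pD^{\ge0}(X)$, and by (\ref{eq:support}) it is supported on $S_\xi$. Hence its cohomology sheaves vanish in degrees below $-\dim S_\xi$. By Lemma~\ref{lem:springer},
\begin{equation}
\label{eq:costalk}
H^j\bigl(i^!\phi_f(R_wP)\bigr)=0\qquad\text{for }j<\ell-\nu+h^\vee-1 .
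\end{equation}

Now let $j$ be the least integer, if there is one, for which $Q=\pH^j(R_wP)$ is not constant. Choose $y$ and $f$ such that $\phi_fQ$ is non-zero and supported at $y$. Then $\phi_f(R_wP)$ lies in $\pD^{\ge j}$, and its $j$th perverse cohomology is $\phi_fQ$. So
$$H^j\bigl(i^!\phi_f(R_wP)\bigr)=H^0(i^!\phi_fQ)\ne0 .$$
By (\ref{eq:costalk}) we have $j\ge\ell-\nu+h^\vee-1$, as required.
\end{proof}

This establishes (\ref{eq:simple}), and Theorem~\ref{th:sheaves} is proved. \qed

\section{Proofs of results in Section~\ref{sec:approx}}

\subsection{Proof of Proposition~\ref{pr:chains}}
(a) Read a chain backwards from $x_m=x_-$. This shows that $L(\ba)$ is an open subset of a tower of affine line bundles over a point. Every flag opposite to $x_+$ has the form $nx_-$ for a unique $n\in N$. The flags which are in position $s_i$ to $nx_-$ and are again opposite to $x_+$ are the flags $nn'x_-$, where $n'\ne1$ lies in the root subgroup of $\alpha_{i^*}$. Hence the chains in which every $x_k$ is opposite to $x_+$ form an open subset isomorphic to $(\CC^*)^m$. So $L(\ba)$ is non-empty, smooth and irreducible. The fundamental group of such a variety is a quotient of that of any non-empty Zariski open subset, so it is abelian.

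(b) The map $gH\mapsto(x,x')=(gB,g\overline{w_0}B)$ identifies $G/H$ with the variety of pairs of opposite flags. It identifies $(BuB\cap B_-vB_-)/H$ with the variety of chains
$$x_+\pos{u}x\pos{w_0}x'\pos{(v^{-1})^*}x_- .$$
Lengths add in both factorizations $w_0=(u^{-1}w_0)\,u^*=u\,(u^{-1}w_0)$. By the first, there is a unique flag $x_0$ with $x\pos{u^{-1}w_0}x_0\pos{u^*}x'$. By the second, $x_0$ is opposite to $x_+$, and each flag $x_0$ opposite to $x_+$ arises from a unique $x$. So our variety is isomorphic to the variety of chains
$$x_+\pos{w_0}x_0\pos{u^*}x'\pos{(v^{-1})^*}x_- ,$$
which is $L(\ba)$. \qed

\subsection{Cohomology with twisted coefficients}
Fix $\ba$, and write $L$, $Z$ and $\kappa$ for $L(\ba)$, $Z(\ba)$ and $\kappa(\ba)$. We regard $L$ as a subspace of the homotopy fibre $\Omega X$.

\begin{lemma}
\label{lem:twisted}
For every field $\kk$ and every rank one local system $\MM$ of $\kk$-vector spaces on $\Omega X$, we have $H^j(\Omega X,L;\MM)=0$ for $j\le\kappa$.
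\end{lemma}

\begin{proof}
Let $E=Z\times_XY$, with projection $\rho:E\to Y$, and let $y_-=\overline{w_0}N$. Since $Y\to X$ is a fibre bundle, the fibre and the homotopy fibre of $\rho$ over $y_-$ are again $L$ and $\Omega X$. Explicitly, $E$ is the variety of chains
$$y_0\pos{s_{a_1}}y_1\pos{s_{a_2}}\cdots\pos{s_{a_m}}y_m,\qquad y_0\in Y^\circ=Bw_0B/N,$$
and the projection $E\to Y^\circ$ is a homotopy equivalence. As $Y$ is $2$-connected, the map $\pi_1(\Omega X)\to\pi_1(E)=\pi_1(Y^\circ)$ is an isomorphism. So $\MM$ is pulled back from a local system on $Y^\circ$. We denote this local system, and all its pull-backs, by $\MM$ as well.

Let $F_0\in\pD^{\ge0}\subset\DD^0$ be the direct image of $\MM[d]$ under the open embedding $Y^\circ\to Y$. By smooth base change and Theorem~\ref{th:sheaves},
\begin{equation}
\label{eq:direct}
\rho_*\MM[d]=R_\ba F_0\in\DD^\kappa .
\end{equation}
The group $B$ acts on $E$, and it acts simply transitively on $Y^\circ$. Hence $\rho$ is a trivial bundle over $Y^\circ$, and the stalk of $\rho_*\MM$ at $y_-$ computes $H^*(L;\MM)$.

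Factor $\rho$ as $E\subset E'\to Y$, where $\rho':E'\to Y$ is the mapping path fibration. The inclusion $E\subset E'$ is a homotopy equivalence. The space $E'$ is metrizable and locally contractible, so sheaf cohomology with local coefficients agrees with singular cohomology on its open subsets. The cohomology sheaves of $\rho'_*\MM$ are constant, with finite-dimensional stalks $H^j(\Omega X;\MM)$.

Let $A=\tau_{\le\kappa+1}\,\rho'_*\MM$ be the ordinary truncation, and let $C\in\DD$ be the cone of the restriction map $A\to\rho_*\MM$. This map induces an isomorphism on $H^j(Y,-)$ for $j\le\kappa+1$. Hence
\begin{equation}
\label{eq:acyclic}
H^j(Y,C)=0\qquad(j\le\kappa).
\end{equation}
All perverse cohomology sheaves of $A[d]$ are constant, so (\ref{eq:direct}) gives $C[d]\in\DD^\kappa$.

Suppose that $\pH^j(C[d])\ne0$ for some $j<\kappa$, and take the least such $j$. Then $\pH^j(C[d])=\kk_Y^b[d]$ with $b>0$. An object of $\pD^{\ge j+1}$ has no cohomology sheaves in degrees below $j+1-d$. It follows that $H^j(Y,C)=\kk^b$, contradicting (\ref{eq:acyclic}).

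Thus $C[d]\in\pD^{\ge\kappa}$, and the cohomology sheaves of $C$ vanish in degrees below $\kappa$. Taking stalks at $y_-$, we find that $H^j(\Omega X;\MM)\to H^j(L;\MM)$ is bijective for $j<\kappa$ and injective for $j=\kappa$. This is the assertion of the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Both $L$ and $\Omega X$ are connected, and both are homotopy equivalent to CW complexes with finitely many cells in each dimension. Lemma~\ref{lem:twisted}, applied with constant coefficients $\FF_p$ for all $p$, shows that $H_j(\Omega X,L;\ZZ)=0$ for $j\le\kappa$. Both fundamental groups are abelian. Hence $\Phi$ is surjective on $\pi_1$ if $\kappa\ge1$, and bijective on $\pi_1$ if $\kappa\ge2$. This settles the case $\kappa\le1$.

Let $\kappa\ge2$, and let $\Lambda=\ZZ[\ZZ^r]$ be the group ring of the common fundamental group. The relative homology groups $\tilde H_j$ of the pair of universal covers are finitely generated modules over the Noetherian ring $\Lambda$. Suppose that $\tilde H_j\ne0$ for some $j\le\kappa$, and take the least such $j$. Then $\tilde H_j$ has a quotient $\kk=\Lambda/\mathfrak m$, where $\mathfrak m$ is a maximal ideal. The module $\kk$ defines a rank one local system $\MM$ over the field $\kk$, and
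$$H^j(\Omega X,L;\MM)=\operatorname{Hom}_\Lambda(\tilde H_j,\kk)\ne0 .$$
This contradicts Lemma~\ref{lem:twisted}. So $\tilde H_j=0$ for $j\le\kappa$, and $\Phi$ is $\kappa$-connected by the relative Hurewicz theorem.

The involution $i\mapsto i^*$ preserves weights, so the statement about $L^{u,v}$ follows from Proposition~\ref{pr:chains}(b). Finally, a reduced word for $w_0$ has weight $h^\vee-1$. \qed

\section{Proofs of results in Sections~\ref{sec:sharp} and \ref{sec:gamma}}
\label{sec:proof-rest}

\subsection{Proof of Theorem~\ref{th:sharp}}
Let $G$ be simply-laced. Let $Z_k$ and $L_k$ be the varieties attached to the concatenation of $k$ reduced words for $w_0$. Thus $L_k$ consists of the sequences $x_+,x_0,\dots,x_k=x_-$ in which consecutive flags are opposite. We have $L_1=L^{e,w_0}$ and $L_2=L^{w_0,w_0}$.

Fix a flag $x'$ opposite to $x_-$. Appending $x',x_-$ to a sequence gives an algebraic embedding $L_k\to L_{k+2}$. We claim that it commutes with the maps $\Phi$, up to a homotopy equivalence of $\Omega X$. Let $O$ be the variety of triples of consecutively opposite flags. Its first and last projections to $X$ are homotopy equivalences, and $Z_{k+2}=Z_k\times_XO$. The fibre of $Z_{k+2}\to O$ over $(x_-,x',x_-)$ is $L_k$. Its homotopy fibre maps by homotopy equivalences to the homotopy fibres of $Z_k\to X$ and of $Z_{k+2}\to X$. On $L_k$ these two maps restrict to the identity and to our embedding, which proves the claim.

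The number of points $\#L_k(\FF_q)$ is a structure constant of the Hecke algebra, so it is a polynomial in $q$. Put $e_k=q^{-k\nu}\#L_k(\FF_q)$. By Katz's theorem \cite{K} and Poincar\'e duality, the coefficient of $q^{-p}$ in $e_k$ is
$$\sum_j(-1)^j\dim\operatorname{gr}^W_{2p}H^j(L_k;\QQ).$$
Since $L_k$ is smooth, only the degrees $j\le2p$ contribute. Combining this with the claim and with Theorem~\ref{th:main}, we obtain:
\begin{equation}
\label{eq:agree}
\begin{gathered}
\text{if $\Phi:L_k\to\Omega X$ is $(2p+1)$-connected, then}\\
e_k-e_{k+2l}=O(q^{-p-1})\text{ for all large }l .
\end{gathered}
\end{equation}

Let $A$ be the symmetric matrix of the opposition relation on $X(\FF_q)$, divided by $q^\nu$. Since $G(\FF_q)$ acts transitively on opposite pairs,
$$e_k=e_\infty\cdot\tr A^{k+2},\qquad\text{where } e_\infty=q^\nu/\#X(\FF_q)=1+O(q^{-1}).$$
The matrix $A$ represents the element $q^{-\nu}T_{w_0}$ of the Hecke algebra, whose square is central. Consider an irreducible Hecke module in which a proportion $f$ of the eigenvalues of each generator $T_i$ equal $q$, the others being $-1$. Taking determinants, we see that $A^2$ acts on this module by $q^{-2\nu(1-f)}$. We have $f=1$ only for the index representation, which occurs once in $\CC[X(\FF_q)]$. Hence $\tr A^{k+2}=1+O(q^{\nu-ck})$ for some $c>0$. So (\ref{eq:agree}) becomes:
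\begin{equation}
\label{eq:trace}
\text{if $\Phi:L_k\to\Omega X$ is $(2p+1)$-connected, then }\tr A^{k+2}=1+O(q^{-p-1}).
\end{equation}

The reflection representation has $f=1-1/r$. As $2\nu=rh$, the operator $A^2$ acts on it by $q^{-h}$. It occurs in $\CC[X(\FF_q)]$ with multiplicity $\sum_iq^{m_i}$, a polynomial of degree $h-1$ \cite{CIK}.

(a) All eigenvalues of $A^4$ are non-negative, so $\tr A^4\ge1+q^{h-1}q^{-2h}$. Thus the conclusion of (\ref{eq:trace}) fails for $k=2$ and $p=h+1$.

(b) For $G=SL_n$ the irreducible modules are labeled by the partitions $\lambda$ of $n$. Put $a=\sum_i(i-1)\lambda_i$ and $b=\nu-\sum_i\binom{\lambda_i}2$. Then $A^2$ acts by $q^{-a-b}$, and the multiplicity is a polynomial of degree $b$ (see \cite{GP}). So $\lambda$ contributes $O(q^{-(3a+b)/2})$ to $\tr A^3$.

The reflection representation is $\lambda=(n-1,1)$, for which $a=1$ and $b=n-1$. Its dimension $n-1$ is odd, so the eigenvalues $\pm q^{-3n/2}$ of $A^3$ cannot cancel. Its contribution therefore has exact order $q^{-n/2-1}$. Every other $\lambda\ne(n)$ has $a\ge2$ and $b\ge n-1$, and contributes a term of smaller order. Thus the conclusion of (\ref{eq:trace}) fails for $k=1$ and $p=n/2+1$. \qed

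\subsection{Proof of Theorem~\ref{th:gamma}}
(a) It is enough to treat $\gamma=\tau_k$. Let $a$ and $b$ be the first and second monomials on the right of (\ref{eq:exchange}). Then $\tau_k$ acts on $T$ by multiplying the $k$th coordinate by $b/a$. The character $b/a$ is non-trivial, since $k$ has a neighbor. Hence the inclusions into $T$ of
$$T_+=\{|b|<|a|\}\quad\text{and}\quad T_-=\{|a|<|b|\}$$
are homotopy equivalences.

Define $\psi':T\to L^{u,v}$ by sending $(z_1,\dots,z_m)$ to the point with $M_l=z_l$ for $l\ne k$ and $M_k'=a/z_k$. By (\ref{eq:exchange}), on $T_+\cup T_-$ the map $\psi'$ is obtained by multiplying $z_k$ by $1+b/a$ and then applying $\psi$. On $T_+$, the non-vanishing multipliers $1+tb/a$, for $0\le t\le1$, give a homotopy from $\psi$ to $\psi'$. On $T_-$, the multipliers $t+b/a$ give a homotopy from $\psi\circ\tau_k$ to $\psi'$. Hence $\psi\simeq\psi'\simeq\psi\circ\tau_k$.

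(b) For $p\le2$ the map $\Phi^*$ is injective on $H^p$, by Theorem~\ref{th:main}. The map $\psi^*$ is injective on $H^1$. Its kernel on $H^2$ is spanned by classes of divisors, and these vanish because $L^{u,v}$ is open in an affine space. So, by (a), the space $H^p(\Omega X;\QQ)$ embeds into the space of invariants. Its dimension is $r$ for $p=1$ and $\binom r2+1$ for $p=2$. It remains to show that the spaces of invariants are no larger.

For $k\in B(\ii)$ the linear form $\Omega_\ii(e_k,\cdot)$ is non-zero. Hence an invariant linear form vanishes on $e_k$, so it is a combination of the forms $\xi_l$ with $l\notin B(\ii)$. There are at most $r$ of these.

A $2$-form $\alpha$ is fixed by $\tau_k$ if and only if $\alpha(e_k,\cdot)=c_k\,\Omega_\ii(e_k,\cdot)$ for some scalar $c_k$. If $k,l\in B(\ii)$ are adjacent, evaluating $\alpha(e_k,e_l)$ in two ways gives $c_k=c_l$. By connectedness, all the $c_k$ are equal to a single number $c$. Then $\alpha-c\,\Omega_\ii$ is a combination of the forms $\xi_l\wedge\xi_{l'}$ with $l,l'\notin B(\ii)$. So the invariant $2$-forms span a space of dimension at most $\binom r2+1$. \qed

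\section{Comparison with real double Bruhat cells}
\label{sec:real}

The definition of $\Phi$ makes sense over $\RR$, and gives a map $L^{u,v}(\RR)\to\Omega X(\RR)$. However, Theorem~\ref{th:main} is false for this map already on the level of connected components.

Indeed, let $G$ be simply-laced. Suppose that every simple reflection occurs in $u$ or $v$, and that the graph induced on $B(\ii)$ is connected and contains an induced subgraph of type $E_6$. By \cite{SSVZ,Z}, the set $L^{u,v}(\RR)$ then has $3\cdot2^r$ components. Of these, $2^r$ correspond to the fixed points of $\Gamma_\ii$ in $\FF_2^m$, one of them being the totally positive part. The other $2^{r+1}$ are separated by $r$ invariant linear forms and one invariant quadratic form. On the other hand, $\pi_0(\Omega X(\RR))=\pi_1(X(\RR))$ has order only $2^{r+1}$.

Thus the real count is a sum $2^{r+1}+2^r$, and the loop space accounts for a number of components equal to the first term. Over $\CC$, the $r$ linear forms and the quadratic form are replaced by the generators of $H^1$ and $H^2$ in Theorem~\ref{th:gamma}. Theorem~\ref{th:main} shows that the higher classes of the loop space appear as well, and that in degrees below $\kappa(u,v)$ there is no complex counterpart of the second term.

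\end{document}
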